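# The null space of the Radon transform under a sharp growth condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Estrada and Rubin described the null space of the exterior Radon transform for functions with $\int|f|/|x|<\infty$, and asked what happens without this assumption. We show that their description remains valid when the integrals of $|f|$ over parallel hyperplanes grow like $e^{\omega(|t|)}$, with no uniformity in the direction, if and only if $\int_1^\infty\omega(t)t^{-2}dt<\infty$. When this integral diverges, we construct nonzero analytic functions of growth $e^{\omega(|x|)}$ with zero integral over every hyperplane.

## 1. Introduction

Let $n\ge2$. The Radon transform $Rf(\theta,t)=\int_{x\cdot\theta=t}f$ always means an absolutely convergent integral. For a spherical harmonic $Y$ put $f_Y(r)=\int_{S^{n-1}}f(r\theta)Y(\theta)\,d\theta$. Write $\langle x\rangle=1+|x|$ and $\mathcal L=L^1(\mathbb R^n,\langle x\rangle^{-1}dx)$.

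### Known results

**Theorem ER** (Estrada–Rubin [ER, Theorem 3.7]). *Let $a\ge0$, and let $f1_{\{|x|>b\}}\in\mathcal L$ for every $b>a$. Then $Rf=0$ a.e. on $\{|t|>a\}$ if and only if, for every spherical harmonic $Y$ of any degree $m$, there are constants $c_j$ with*
$$f_Y(r)=\sum_{1\le j\le m/2}c_j\,r^{2j-m-n}\qquad\text{for a.e. }r>a.\tag{1}$$

Quinto [Q] had treated weighted $L^2$ spaces. Later, Côte and Laurent [CL] computed the analogous kernel for the $L^2$ extension of $\partial_t^{(n-1)/2}R$ in odd dimensions. For absolutely convergent hyperplane integrals, Theorem ER is the most general description I know.

Some hypothesis is necessary. Zalcman [Z] and Armitage [A] in the plane, and Armitage and Goldstein [AG] in all dimensions, found nonzero functions with zero integral over every hyperplane; see also [Bon]. These examples are holomorphic or harmonic. A nonconstant entire function on $\mathbb C$ that is bounded on every line has infinite order, and I know of no earlier example of finite order in any dimension.

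Estrada and Rubin ask for the structure of the kernel outside $\mathcal L$ [ER, Remark 3.8]. Ramm [R] asks for the weakest natural growth restriction under which $R$ is injective, and also cites $\mathcal L$ as the known class.

### New results

Let $\omega:[0,\infty)\to[0,\infty)$ be any nondecreasing function, and put
$$N_f(\theta)=\int_{\mathbb R^n}|f(x)|e^{-\omega(|x\cdot\theta|)}dx=\int_{\mathbb R}R|f|(\theta,t)\,e^{-\omega(|t|)}dt .$$
Let $\mathcal L_\omega$ be the space of measurable $f$ with $N_f(\theta)<\infty$ for every $\theta$. No bound on $N_f$ is assumed.

**Theorem 1.** *Suppose that*
$$\int_1^\infty\frac{\omega(t)}{t^2}\,dt<\infty.\tag{2}$$
*Then Theorem ER holds, in both directions, with $\mathcal L$ replaced by $\mathcal L+\mathcal L_\omega$.*

Such functions need not be tempered. For example, the function equal to $\exp(x_1^{1/4})$ on $\{x_1>0,\ |x_2-\sqrt{x_1}|<1\}\subset\mathbb R^2$ and to zero elsewhere lies in $\mathcal L_\omega$ for $\omega(t)=t^{2/3}$.

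**Theorem 2.** *Suppose that (2) fails. Then there is a function $f\not\equiv0$, the restriction of an entire function on $\mathbb C^n$, such that*
$$|f(x)|\le C_{\theta,q}\,\langle x\rangle^{-q}e^{\omega(|x\cdot\theta|)}\qquad\text{for all }\theta\in S^{n-1},\ q\in\mathbb N,\tag{3}$$
*and $Rf(\theta,t)=0$ for every $(\theta,t)$. Such functions are dense in $C(\mathbb R^n)$ for locally uniform convergence.*

In particular $|f(x)|\le Ce^{\omega(|x|)}$. So in every dimension there are examples of Zalcman type bounded by $\exp(|x|/\log(e+|x|))$.

**Corollary.** *The following are equivalent:*

- *(a) condition (2) holds;*
- *(b) Theorem ER holds for $\mathcal L+\mathcal L_\omega$;*
- *(c) $R$ is injective on $\mathcal L_\omega$.*

Indeed, (a)⇒(b) is Theorem 1 and (c)⇒(a) is Theorem 2. For (b)⇒(c), take $a=0$ and note that no nonzero sum (1) is integrable near $0$ against $r^{n-1}dr$.

Theorem ER cannot be improved simply by decreasing the radial weight.

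**Proposition 3.** *Let $w\ge0$ be bounded and measurable, with $rw(r)\to0$ as $r\to\infty$. There is a smooth $f\not\equiv0$ with $\int|f(x)|w(|x|)dx<\infty$ and $Rf=0$ a.e.*

Ramm also asks specifically whether a continuous function of polynomial growth on $\mathbb R^2$, with zero integral on every line, must vanish. I do not settle that question. Theorem 1 gives a positive answer when the polynomial bound is imposed on each $R|f|(\theta,\cdot)$ instead of on $f$. Theorem 2 gives a negative answer for every majorant $e^{\omega(|x|)}$ violating (2).

We use $\hat\psi(x)=\int\psi(\xi)e^{-ix\cdot\xi}d\xi$ and $B_r=\{|\xi|<r\}$.

## 2. Test functions

In Sections 2–4 we assume (2). Increasing $\omega$ enlarges $\mathcal L_\omega$. So, replacing $\omega(t)$ by $\sqrt t+\int_t^{t+1}\omega$, we may assume that $\omega$ is continuous and $\omega(t)\ge\sqrt t$.

Then $\int e^{-\omega(|x\cdot\theta|)}d\theta\le C\langle x\rangle^{-1}$, so $N_f\in L^1(S^{n-1})$ for $f\in\mathcal L$. Hence every $f\in\mathcal L+\mathcal L_\omega$ has $N_f<\infty$ a.e., and
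$$\|f\|:=\int|f(x)|e^{-\omega(|x|)}dx<\infty .$$
By Fatou's lemma $N_f$ is lower semicontinuous. We set $N_f(\xi)=N_f(\xi/|\xi|)$ for $\xi\ne0$.

Call a continuous function $h$ on $\mathbb R^d$ *fast* if $|h(x)|\le C_ke^{-k\omega(k|x|)}$ for every $k\in\mathbb N$. A family is *uniformly fast* if the same constants serve all its members. Since $\omega(s+t)\le\omega(2s)+\omega(2t)$, fastness is preserved by convolutions, tensor products and invertible affine changes of variable.

Let $\mathcal D(\Omega)$ consist of those $\psi\in C_c^\infty(\Omega)$ for which $\hat\psi$ is fast. The space $\mathcal D=\mathcal D(\mathbb R^d)$ is an algebra, and it is closed under convolution with compactly supported measures.

It is nontrivial, by Ingham's classical construction [I]. Choose $A_k$ so large that $\omega_1(t)=\sum_k(k\omega(kt)-A_k)_+$ still satisfies (2), and put $n_j=\lceil\omega_1(2^{j+1})\rceil$. Then $\sum n_j2^{-j}<\infty$, so
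$$\prod_{j\ge0}\Big(\frac{\sin(e2^{-j}t)}{e2^{-j}t}\Big)^{n_j}$$
is the Fourier transform of a compactly supported probability measure. Its modulus is at most $e^{-\omega_1(|t|)}$ for $|t|\ge1$.

Dilations and tensor products now give, in each dimension, an even probability density $\rho\in\mathcal D(B_1)$. Hence $\mathcal D$ contains cutoff functions and partitions of unity. Put $\rho_\varepsilon=\varepsilon^{-n}\rho(\cdot/\varepsilon)$ and $\rho^\xi_\varepsilon=\rho_\varepsilon(\cdot-\xi)$.

Call a function $\phi$ on $\mathbb R$ *admissible* if it is fast and $\hat\phi=0$ on $[-\delta,\delta]$ for some $\delta>0$.

**Lemma 4.** *If $\phi$ is admissible and $\psi\in\mathcal D(B_r)$, then*
$$K_{\phi,\psi}(s,x)=\int\phi(s+x\cdot\xi)\psi(\xi)\,d\xi$$
*is fast on $\mathbb R^{1+n}$. This holds uniformly if $\delta,r$ are fixed and $\phi,\hat\psi$ are uniformly fast.*

*Proof.* The function is bounded. Where $|s|\ge2r|x|$, use $|s+x\cdot\xi|\ge|s|/2$ and the decay of $\phi$. Where $|s|<2r|x|$ and $|x|\ge1$, use the decay of $\hat\psi$ in Parseval's formula
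$$K_{\phi,\psi}(s,x)=\frac1{2\pi}\int_{|\tau|>\delta}\hat\phi(\tau)e^{i\tau s}\hat\psi(-\tau x)\,d\tau.\qquad\square$$

**Lemma 5.** *For each $r>0$ there is a linear map $\mathcal E=\mathcal E_r$ extending every $v\in C[-r,r]$ to an admissible function. The functions $\mathcal Ev$ with $\|v\|_\infty\le1$ are uniformly fast and share the same $\delta$.*

*Proof.* Let $\tilde v$ be the continuous extension of $v$ that is linear on $\pm[r,r+1]$ and zero beyond. Take a fast $\beta$ with $\hat\beta=1$ on $[-1,1]$, and put
$$Qv=\tilde v-\tilde v*\big(\delta\beta(\delta\,\cdot)\big).$$
This function is admissible, and its second term is $O(\delta\|v\|_\infty)$. For small $\delta$, the map $v\mapsto Qv|_{[-r,r]}$ is therefore invertible on $C[-r,r]$. Compose $Q$ with its inverse. $\square$

## 3. Fubini's theorem without absolute convergence

For $\|f\|<\infty$, admissible $\phi$ and $\psi\in\mathcal D$, define
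$$T_\phi(\psi)=\int f(x)K_{\phi,\psi}(0,x)\,dx,\qquad G_\phi(\xi)=\int f(x)\phi(x\cdot\xi)\,dx .$$
The second integral converges whenever $N_f(\xi)<\infty$.

We have $T_\phi(\rho_\varepsilon^\xi)=\int f(x)K_{\phi,\rho}(x\cdot\xi,\varepsilon x)dx$. If $|\xi-\xi'|\le2\varepsilon$, then $|x\cdot\xi'|\le3|(x\cdot\xi,\varepsilon x)|$. Lemma 4 and dominated convergence therefore give
$$|T_\phi(\rho^\xi_\varepsilon)|\le CN_f(\xi')\quad\text{if }|\xi-\xi'|\le2\varepsilon,\tag{4}$$
$$\lim_{\varepsilon\to0}T_\phi(\rho^\xi_\varepsilon)=G_\phi(\xi)\quad\text{if }N_f(\xi)<\infty.\tag{5}$$
The constant in (4) is independent of $\varepsilon$. It is uniform for $\xi'$ bounded away from $0$ and for families of $\phi$ as in Lemma 4.

The next lemma is a variant of Łojasiewicz's principle that a distribution with a value at every point is determined by these values [Ł].

**Lemma 6.** *Let $f\in\mathcal L+\mathcal L_\omega$, let $\Omega\subset\mathbb R^n\setminus\{0\}$ be open, and suppose $G_\phi\in L^1_{\rm loc}(\Omega)$. Then $T_\phi(\psi)=\int G_\phi\psi$ for all $\psi\in\mathcal D(\Omega)$.*

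*Proof.* For the summand in $\mathcal L$, both the local integrability of $G_\phi$ and the identity follow from Fubini's theorem. So assume $f\in\mathcal L_\omega$.

Put $S(\psi)=T_\phi(\psi)-\int G_\phi\psi$. Partitions of unity show that $S$ has a well-defined support $E$, closed in $\Omega$. Suppose $E\neq\emptyset$. Since $N_f$ is finite and lower semicontinuous, Baire's theorem gives an open ball $U\Subset\Omega$ meeting $E$ such that $N_f$ is bounded on $E\cap U$.

Let $\psi\in\mathcal D(U)$ and $E_\varepsilon=\{\operatorname{dist}(\cdot,E)<2\varepsilon\}$. The support of $(\psi1_{E_\varepsilon^c})*\rho_\varepsilon$ misses $E$. Hence, for small $\varepsilon$,
$$S(\psi*\rho_\varepsilon)=S\big((\psi1_{E_\varepsilon})*\rho_\varepsilon\big)=\int_{E_\varepsilon}\psi(\xi)\big[T_\phi(\rho^\xi_\varepsilon)-G_\phi*\rho_\varepsilon(\xi)\big]d\xi .$$
By (4), (5) and bounded convergence, the first term on the right tends to $\int_E\psi G_\phi$. So does the second, because $G_\phi*\rho_\varepsilon\to G_\phi$ in $L^1_{\rm loc}$. The left side tends to $S(\psi)$, by Lemma 4 and dominated convergence. Thus $S=0$ on $U$, contradicting $E\cap U\ne\emptyset$. $\square$

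## 4. Proof of Theorem 1

Truncate $f$ to $\{|x|>b\}$ and rescale. It then suffices to show, for $f\in\mathcal L+\mathcal L_\omega$, that $Rf=0$ a.e. on $\{|t|>1\}$ if and only if (1) holds for $r>1$. The constants $c_j$ obtained for different $b$ agree, by linear independence.

For $\psi\in\mathcal D$ and $\tau\ne0$ put
$$\Lambda_\psi(\tau)=\int f(x)\hat\psi(\tau x)\,dx,\qquad e_\tau(t)=e^{-i\tau t}.$$
Note that $\Lambda_{\psi(\cdot/s)}(\tau)=|s|^n\Lambda_\psi(s\tau)$.

### Step 1. Vanishing of $Rf$ controls $\hat f$ away from the origin

In Steps 1–3 assume $Rf=0$ a.e. on $\{|t|>1\}$. We claim that for every $r>0$,
$$\Lambda_\psi(\tau)=T_{\mathcal E_re_\tau}(\psi)\qquad\big(\psi\in\mathcal D(B_r\setminus\{0\}),\ \tau\neq0\big).\tag{6}$$

Suppose an admissible $\phi$ vanishes on $[-r,r]$. Then
$$G_\phi(\xi)=\int Rf(\xi/|\xi|,t)\,\phi(|\xi|t)\,dt=0\quad\text{for a.e. }\xi\in B_r,$$
so $T_\phi(\psi)=0$ by Lemma 6. Consequently $T_\phi(\psi)=T_{\mathcal E\phi}(\psi)$ for every admissible $\phi$.

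Apply this to $\phi_\varepsilon(t)=e_\tau(t)\hat\rho(\varepsilon t)$, with the one-dimensional $\rho$ and $\varepsilon<|\tau|$. As $\varepsilon\to0$, we have $\phi_\varepsilon\to e_\tau$ uniformly on $[-r,r]$, and
$$T_{\phi_\varepsilon}(\psi)=\int\Lambda_\psi(\tau+\varepsilon s)\rho(s)\,ds\longrightarrow\Lambda_\psi(\tau).\tag{7}$$
By Lemmas 4 and 5, the functional $v\mapsto T_{\mathcal Ev}(\psi)$ on $C[-r,r]$ has norm at most $C\|f\|$. This proves (6). It also shows that $\Lambda_\psi$ is the Fourier transform of a measure on $[-r,r]$ of total variation at most $C\|f\|$.

### Step 2. There is no singularity at the origin

We claim that
$$|\Lambda_\psi(\tau)|\le C\|f\|\qquad\big(\psi\in\mathcal D(B_r),\ \tau\ne0\big),\tag{8}$$
where $C$ is independent of $f$ and $\tau$, and is uniform for uniformly fast $\hat\psi$.

Let $\chi\in\mathcal D$ equal $1$ near $0$, and put $\eta=\chi-\chi(2\,\cdot)$. Then
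$$\psi-\psi\chi(2^J\cdot)=\psi(1-\chi)+\sum_{0\le j<J}\psi\,\eta(2^j\cdot).$$
The $j$th summand contributes $2^{-jn}\Lambda_{\eta\psi(2^{-j}\cdot)}(2^{-j}\tau)$. The Fourier transforms of the functions $\eta\psi(\varepsilon\,\cdot)$, $0<\varepsilon\le1$, are bounded by $\int|\hat\eta(x-\varepsilon y)\hat\psi(y)|dy$, so they are uniformly fast. Step 1 therefore gives
$$|\Lambda_\psi(\tau)-\Lambda_{\psi\chi(2^J\cdot)}(\tau)|\le C_\chi\|f\|,\tag{9}$$
uniformly in $J$, $\tau$ and $\psi$.

We next find one even $\chi$, depending on $f$, such that $\Lambda_{\psi\chi(\cdot/\varepsilon)}(\tau)\to0$ as $\varepsilon\to0$ for all $\psi$ and $\tau$. By scaling it suffices to treat $\tau=1$.

Baire's theorem, applied to the $\mathcal L_\omega$ summand, gives a nonempty open symmetric set $U\subset S^{n-1}$ with $N_f\in L^1(U)$. Choose coordinates $\xi=(\xi',\xi_n)$ so that $\theta_0=(0,1)$ lies in $U$ and $N_f(\theta_0)<\infty$. The cone $\Omega$ over $U$ contains $\{|\xi'|\le c|\xi_n|\}\setminus\{0\}$ for some $c>0$.

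Since $|\phi_\varepsilon|\le1$ and $Rf=0$ for $|t|>1$, we have $|G_{\phi_\varepsilon}|\le e^{\omega(1)}N_f$ a.e. By Lemma 6 and (7),
$$|\Lambda_\Psi(1)|\le e^{\omega(1)}\int N_f|\Psi|\qquad(\Psi\in\mathcal D(\Omega)).\tag{10}$$

Take $\chi(\xi)=\chi_1(\xi')\chi_2(\xi_n)$ with even cutoffs in $\mathcal D$, where $\chi_1$ is supported in $\{|\xi'|<c\}$ and $\chi_2=1$ on $[-1,1]$. Write
$$\psi\chi(\cdot/\varepsilon)=\psi\,\chi_1(\xi'/\varepsilon)-\psi\,\chi_1(\xi'/\varepsilon)\big(1-\chi_2(\xi_n/\varepsilon)\big).$$
The Fourier transform of the first term is bounded by
$$C\varepsilon^{n-1}\int|\hat\psi(y',x_n)|\,dy'\le C\varepsilon^{n-1}e^{-\omega(|x_n|)},$$
so this term contributes $O(\varepsilon^{n-1}N_f(\theta_0))$. The second term is uniformly bounded and supported in $\Omega\cap B_r\cap\{|\xi'|\le c\varepsilon\}$. Its contribution tends to $0$ by (10).

Now (9) gives (8) with a constant depending on $f$. It follows that for *every* cutoff $\chi\in\mathcal D$,
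$$\Lambda_{\psi\chi(\cdot/\varepsilon)}(\tau)=\varepsilon^n\Lambda_{\chi\psi(\varepsilon\cdot)}(\varepsilon\tau)=O(\varepsilon^n)\quad\text{uniformly in }\tau.\tag{11}$$
Using (9) again, with a fixed $\chi$ independent of $f$, proves (8).

### Step 3. The coefficients have the form (1)

Let $Y$ be real, of degree $m$, with $\int Y^2=1$ and $Y(\xi_0)>0$ at some $\xi_0\in S^{n-1}$. Extend $Y$ homogeneously of degree $0$, and put $\Pi g(x)=g_Y(|x|)Y(x)$.

By Schur orthogonality, $\Pi$ is an average over $O(n)$ against a continuous weight. So it preserves $\mathcal D$ and commutes with the Fourier transform. Also $\int(\Pi g)h=\int g\,\Pi h$.

Fix $r>1$. For small $\varepsilon$, a positive multiple $\psi$ of $\Pi\rho_\varepsilon^{\xi_0}$ lies in $\mathcal D(B_r\setminus\{0\})$ and equals $\alpha(|\xi|)|\xi|^{1-n}Y(\xi)$, where $\alpha$ is a probability density on $[1-\varepsilon,1+\varepsilon]$. Put
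$$F_\varepsilon(x)=\int\alpha(s)s^{-n}\,\Pi f(x/s)\,ds,\qquad H(\xi)=\Lambda_\psi(|\xi|)Y(\xi).$$
The function $H$ is bounded. We show that $\hat F_\varepsilon=H$.

For $\Psi\in\mathcal D$, polar coordinates give
$$\int\alpha(s)\,\Pi\hat\Psi(sx)\,ds=\int_0^\infty\tau^{n-1}\Psi_Y(\tau)\,\hat\psi(\tau x)\,d\tau,$$
because both sides equal $\iiint\alpha(s)\tau^{n-1}\Psi_Y(\tau)Y(\theta)e^{-is\tau x\cdot\theta}\,d\theta\,d\tau\,ds$. If $0\notin\operatorname{supp}\Psi$, we may integrate against $f$ to obtain
$$\int F_\varepsilon\hat\Psi=\int H\Psi .$$
By (11) with a radial $\chi$, this identity extends to all $\Psi\in\mathcal D$. Given $\varphi\in C_c^\infty$, take $\Psi=(\mathcal F^{-1}\varphi)\chi(\cdot/L)$. As $L\to\infty$ the functions $\hat\Psi$ are uniformly fast and tend to $\varphi$. Thus $F_\varepsilon=\mathcal F^{-1}H$.

By Step 1, $\Lambda_\psi$ extends to an entire function bounded by $Ce^{r|\operatorname{Im}z|}$. It has parity $(-1)^m$. Hence
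$$\Lambda_\psi(z)=\sum_{1\le j\le m/2}b_jz^{m-2j}+z^mh(z^2),$$
with $h$ entire and $|h(z^2)|\le Ce^{r|\operatorname{Im}z|}$.

The function $|\xi|^mY(\xi)$ is a polynomial, and $|\operatorname{Im}\sqrt{\zeta\cdot\zeta}|\le|\operatorname{Im}\zeta|$ on $\mathbb C^n$. By the Paley–Wiener–Schwartz theorem, the inverse Fourier transform of $|\xi|^mY(\xi)h(|\xi|^2)$ is supported in $\{|x|\le r\}$.

The inverse transform of $|\xi|^{m-2j}Y$ is homogeneous of degree $2j-m-n$ and is fixed by $\Pi$. Off the origin it is therefore a multiple of $|x|^{2j-m-n}Y$.

So on $\{|x|>r\}$ the function $F_\varepsilon$ lies in the finite-dimensional span of the functions $|x|^{2j-m-n}Y$, $1\le j\le m/2$. Since $F_\varepsilon\to\Pi f$ in $L^1_{\rm loc}$, the same holds for $\Pi f$. Letting $r\downarrow1$ proves (1).

### Step 4. The converse

Assume (1) for $r>1$. Convolve $f$, on each sphere centred at $0$, with the normalized kernel $c_k(1+\theta\cdot\theta')^k$. The resulting functions $f_k$ satisfy $\|f_k-f\|\to0$.

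By the Funk–Hecke formula, each $f_k$ is a finite linear combination of functions $f_Y(|x|)Y(x)$. So $f_k\in\mathcal L$, and Theorem ER gives $Rf_k=0$ a.e. on $\{|t|>1\}$. Thus (6) and (8) hold for each $f_k$. Both pass to the limit, so they hold for $f$.

Fix $1<r<2$ and a direction $\theta$ with $N_f(\theta)<\infty$. Let $\gamma$ be the measure on $[-r,r]$ representing the bounded functional $v\mapsto G_{\mathcal Ev}(\theta)$. Put
$$A_\varepsilon(\tau)=\int f(x)e^{-i\tau x\cdot\theta}\hat\rho(\varepsilon x)\,dx .$$

If $\varepsilon<(r-1)|\tau|$, then (6) gives $A_\varepsilon(\tau)=T_{\mathcal Ee_\tau}(\rho^\theta_{\varepsilon/|\tau|})$. By (4) this is bounded by $CN_f(\theta)$, and by (5) it tends to $\hat\gamma(\tau)$ as $\varepsilon\to0$.

Otherwise $A_\varepsilon(\tau)=\Lambda_\psi(\varepsilon)$ with $\psi=\rho(\cdot-\tau\theta/\varepsilon)$ and $|\tau/\varepsilon|\le1/(r-1)$. This is uniformly bounded, by (8).

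So $A_\varepsilon\to\hat\gamma$ boundedly on $\mathbb R\setminus\{0\}$. For $\varphi\in C_c^\infty(\mathbb R)$ we obtain
$$\int Rf(\theta,t)\varphi(t)\,dt=\lim_{\varepsilon\to0}\frac1{2\pi}\int\hat\varphi(-\tau)A_\varepsilon(\tau)\,d\tau=\int\varphi\,d\gamma .$$
Hence $Rf(\theta,t)=0$ for a.e. $|t|>r$. Letting $r\downarrow1$ completes the proof of Theorem 1. $\square$

## 5. Proof of Theorem 2

From now on $\omega$ violates (2). Then so does $\min(\omega(c_1t),c_2t)$ for any $c_1,c_2>0$. Indeed, either this minimum equals $\omega(c_1t)$ for all large $t$, or infinitely many disjoint intervals $[t,2t]$ each contribute at least $c_2/2$ to the integral.

The first lemma is a Phragmén–Lindelöf principle of the kind used by Beurling; compare [K, Chapter VII].

**Lemma 7.** *Let $h\ge0$ be nondecreasing, with $h(t)\le t$ and $\int_1^\infty h(t)t^{-2}dt=\infty$. Let $W(\zeta)$, $\zeta=\tau+i\sigma$, be bounded and holomorphic for $\sigma>0$. Suppose $|W|\le Ce^{-c\sigma}$ for $0<\sigma\le h(\tau)$ and all large $\tau$. Then $|W|\le C'e^{-c\sigma}$ in the whole half-plane.*

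*Proof.* We may assume $W\not\equiv0$, $|W|\le1$ and $C=1$. The canonical factorization gives
$$-\log|W(\zeta)|=\kappa\sigma+\int P(\zeta,w)\,d\nu(w).$$
Here $\kappa\ge0$, and $\nu$ is a positive measure on the closed half-plane with $\int(1+|w|)^{-2}d\nu<\infty$. The kernel is
$$P(\zeta,w)=\frac{1}{2\operatorname{Im}w}\log\Big|\frac{\zeta-\bar w}{\zeta-w}\Big|,$$
interpreted as $\sigma/|\zeta-w|^2$ for real $w$. It satisfies $0\le P\le\sigma/|\zeta-w|^2$ and $\int P\,d\tau\le\pi$.

Suppose $\kappa<c$, and consider the segment $t\le\tau\le2t$, $\sigma=h(t)$. The points with $|w|\notin[t/2,6t]$ contribute at most $9\sigma\int(t+|w|)^{-2}d\nu=o(\sigma)$. Integrating over the segment gives, for large $t$,
$$\tfrac12(c-\kappa)\,t\,h(t)\le\pi\,\nu\{t/2\le|w|\le6t\}.$$
Dividing by $t^3$ and integrating gives $\int^\infty h(t)t^{-2}dt<\infty$, a contradiction. So $\kappa\ge c$. $\square$

The next lemma is a form of Hörmander's quasi-analytic Holmgren theorem [H]; see also [Bom]. We give a proof because $\omega$ is only assumed monotone.

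**Lemma 8.** *Let $\Gamma\subset\mathbb R^n\setminus\{0\}$ be an open cone, and let $\mu$ be a complex Radon measure such that, for some $q\in\mathbb N$,*
$$\int\langle x\rangle^{-q}\exp\big(1_\Gamma(x)\omega(|x|)\big)\,d|\mu|<\infty .$$
*Let $u=\hat\mu$ and $v\in\Gamma$. If the open ball $B(\xi_0-v,|v|)$ misses $\operatorname{supp}u$, then $\xi_0\notin\operatorname{supp}u$.*

*Proof.* Modulating $\mu$, assume $\xi_0=0$. Then $\Phi(\xi)=v\cdot\xi+|\xi|^2$ satisfies $\Phi\ge|\xi|^2/2$ on $\operatorname{supp}u$. Fix $y\in\mathbb R^n$. For $\zeta=\tau+i\sigma$ with $\sigma>0$, define the holomorphic function
$$V(\zeta)=\langle u,e^{iy\cdot\xi+i\zeta\Phi}\rangle .$$

*A polynomial bound.* Let $\vartheta$ be smooth, equal to $1$ on $[-1,\infty)$ and to $0$ on $(-\infty,-2]$. We may multiply test functions by $\vartheta(\sigma(\Phi-|\xi|^2/2))$, which equals $1$ near $\operatorname{supp}u$. On the support of this cutoff, $|e^{i\zeta\Phi}|\le e^{2-\sigma|\xi|^2/2}$. Since $u$ is tempered and derivatives cost only polynomial factors, $|V(\zeta)|\le C|\zeta|^M$ for $\sigma\ge1$. Below, $M$ may increase from line to line.

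*Decay near the real axis.* Let $1\le\sigma\le\tau$, and write
$$V(\zeta)=(\tau/\pi)^{n/2}\int\langle u,g_\eta\rangle\,d\eta,\qquad g_\eta(\xi)=e^{iy\cdot\xi+i\zeta\Phi(\xi)-\tau|\xi-\eta|^2}.$$
Choose $r>0$ with $B(v,4r)\subset\Gamma\cap\{|x|>|v|/2\}$.

The same cutoff, together with $|\xi|^2/4+|\xi-\eta|^2\ge|\eta|^2/5$, gives
$$|\langle u,g_\eta\rangle|\le C\tau^M\langle\eta\rangle^Me^{-\sigma|\eta|^2/5}.$$
So the region $|\eta|\ge r$ contributes at most $C\tau^Me^{-\sigma r^2/10}$ to $V$.

For $|\eta|<r$ put $p=v+2\eta$, $X=x-y-\tau p$ and $\lambda=\tau-i\zeta$. Then $\operatorname{Re}\lambda^{-1}\ge2/(5\tau)$ and $|\lambda|\ge\tau$. Evaluating the Gaussian integral gives
$$|\hat g_\eta(x)|=e^{-\sigma\Phi(\eta)}\Big|\frac\pi\lambda\Big|^{n/2}\Big|\exp\Big(-\frac{(X-i\sigma p)^2}{4\lambda}\Big)\Big|\le Ce^{C_1\sigma-|X|^2/(20\tau)},$$
where $C_1\ge1$ depends only on $v$.

The ball $B(\tau v,4r\tau)$ has $|\mu|$-measure at most $C\tau^qe^{-\omega(\tau|v|/2)}$. Outside it, $|X|\ge|x-\tau v|/4$ once $\tau\ge|y|/r$. Hence, for some $0<c\le1$ and all large $\tau$,
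$$|\langle u,g_\eta\rangle|=\Big|\int\hat g_\eta\,d\mu\Big|\le C\tau^qe^{C_1\sigma}\big(e^{-\omega(\tau|v|/2)}+e^{-c\tau}\big).$$

Put $h(\tau)=\min(\omega(\tau|v|/2),c\tau)/(C_1+1)$ and $c_0=\min(1,r^2/10)$. We have shown that
$$|V(\zeta)|\le C|\zeta|^Me^{-c_0\sigma}\tag{12}$$
for large $\tau$ and $1\le\sigma\le h(\tau)+1$. Lemma 7, applied to $V(\zeta+i)(\zeta+i)^{-M}$, extends (12) to the whole half-plane $\sigma>1$.

*Conclusion.* Take $\beta\in C_c^\infty((-\infty,c_0))$ with $\beta(0)\ne0$. Then
$$\langle u,e^{iy\cdot\xi}\beta(\Phi)\rangle=\frac1{2\pi}\int_{\operatorname{Im}\zeta=\sigma}\hat\beta(\zeta)V(\zeta)\,d\zeta ,$$
and by (12) the right side tends to $0$ as $\sigma\to\infty$. Since $c_0$ does not depend on $y$, the compactly supported distribution $\beta(\Phi)u$ has zero Fourier transform. So $u=0$ near $0$. $\square$

For a nonempty open convex cone $\Gamma\not\ni0$, let $\Gamma^\perp$ be the set of $\xi$ for which $v\mapsto\xi\cdot v$ changes sign on $\Gamma$. This is a nonempty open symmetric cone. Put
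$$\mathcal X(\Gamma)=\{\hat\psi:\psi\in C_c^\infty(\Gamma^\perp)\},\qquad\tilde\Gamma=\Gamma\cup(-\Gamma).$$
By the Fourier slice theorem,
$$RF(\theta,\cdot)=0\qquad\text{if }F\in\mathcal X(\Gamma)\text{ and }\theta\notin\Gamma^\perp.\tag{13}$$

**Lemma 9.** *Let $\omega$ also be continuous, let $\Gamma'\subset\Gamma$ be two such cones, and let $q\in\mathbb N$. Then $\mathcal X(\Gamma')$ is dense in $\mathcal X(\Gamma)$ in the norm*
$$\sup_x|F(x)|\,\langle x\rangle^q\exp\big(-1_{\tilde\Gamma}(x)\omega(|x|)\big).$$

*Proof.* This norm is the maximum of two continuously weighted supremum norms, one on $\mathbb R^n$ and one on the closed set $\mathbb R^n\setminus\tilde\Gamma$. By the Hahn–Banach and Riesz theorems, every bounded functional is given by a measure $\mu$ as in Lemma 8, for the cone $\tilde\Gamma$.

Let $\Sigma=\operatorname{supp}\hat\mu$. We must show that if $\Sigma$ misses $\Gamma'^\perp$, then it misses $\Gamma^\perp$.

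Fix $v_0\in\Gamma'$. As $\Gamma'$ is open, $|\xi\cdot v_0|\ge\delta|\xi|$ on $\Sigma$ for some $\delta>0$. Let $\Sigma_+=\Sigma\cap\{\xi\cdot v_0\ge0\}$. Suppose $\xi\cdot v<0$ for some $\xi\in\Sigma_+$ and $v\in\Gamma$. Then, for small $\varepsilon>0$, the function
$$Q(\xi)=\xi\cdot v+\varepsilon(\xi\cdot v_0)^2$$
takes a negative value on $\Sigma_+$. It tends to $+\infty$ at infinity in $\Sigma_+$, so it attains its minimum there at some $\xi_0\ne0$.

Its gradient $v_1=v+2\varepsilon(\xi_0\cdot v_0)v_0$ at $\xi_0$ lies in $\Gamma$. For small $s>0$, the ball $B(\xi_0-sv_1,s|v_1|)$ lies in $\{Q<Q(\xi_0)\}\cap\{\xi\cdot v_0>0\}$, so it misses $\Sigma$. This contradicts Lemma 8.

Thus $\xi\cdot v\ge0$ for all $\xi\in\Sigma_+$ and $v\in\Gamma$, so $\Sigma_+$ misses $\Gamma^\perp$. The same argument with $-\Gamma$ treats the other half of $\Sigma$. $\square$

*Proof of Theorem 2.* As in the pole-pushing construction of [AG], we move along a curve that meets each hyperplane only finitely often.

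Let $p(s)=(1,s,\dots,s^{n-1})$, $s_1=\frac12$ and $s_{j+1}=s_j-s_j^n/5$, so that $s_j\downarrow0$. Let $\Gamma_j$ be the cone generated by the ball $B(p(s_j),s_j^n)$. Since $|p'|\le4$ on $[0,\frac12]$, we have $\Gamma_j\cap\Gamma_{j+1}\ne\emptyset$.

For each $\theta$, the function $p(s)\cdot\theta$ is a nonzero polynomial of degree less than $n$. So $|p(s)\cdot\theta|\ge3s^n$ for small $s>0$. All the balls lie in $\{|x|\le2\}$. Hence there is $j(\theta)$ such that
$$|x\cdot\theta|\ge s_j^n|x|\ \text{ on }\tilde\Gamma_j,\quad\text{and so }\theta\notin\Gamma_j^\perp,\qquad\text{for }j\ge j(\theta).\tag{14}$$

Put $\omega_0(t)=\int_0^1\min(\omega(st/2),st/2)\,ds$. This function is continuous and nondecreasing, and it violates (2). Moreover $\omega_0(t)\le t$ and $\omega_0(s+t)\le\omega(s)+t$.

Take any $F_1\in\mathcal X(\Gamma_1)$ and $\delta>0$. Apply Lemma 9 with the weight $\omega_0(s_j^n\,\cdot)$ to choose, successively, $F_{j+1}\in\mathcal X(\Gamma_j\cap\Gamma_{j+1})$ with
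$$|F_{j+1}(x)-F_j(x)|\le\delta2^{-j}\langle x\rangle^{-j}\exp\big(1_{\tilde\Gamma_j}(x)\,\omega_0(s_j^n|x|)\big).$$
The $F_j$ converge locally uniformly to a function $f_0$ with $|f_0-F_1|\le\delta e^{|x|}$. By (14), for $j\ge\max(j(\theta),q)$,
$$|f_0(x)-F_j(x)|\le\delta2^{1-j}\langle x\rangle^{-q}e^{\omega_0(|x\cdot\theta|)}.$$
Each $F_j$ is a Schwartz function, so $f_0$ satisfies (3) with $\omega_0$ in place of $\omega$. By (13) and (14), $RF_j(\theta,\cdot)=0$ for large $j$. Taking $q=n$ and letting $j\to\infty$ gives $Rf_0(\theta,t)=0$ for every $(\theta,t)$.

Finally put $f=f_0*e^{-|x|^2}$. This function is entire. It satisfies (3), because $\omega_0(|(x-y)\cdot\theta|)\le\omega(|x\cdot\theta|)+|y|$. By Fubini's theorem, $Rf\equiv0$.

We have $|f-F_1*e^{-|x|^2}|\le C\delta e^{|x|}$, and $F_1*e^{-|x|^2}$ is an arbitrary element of $\mathcal X(\Gamma_1)$. That space is dense in $C(\mathbb R^n)$, since a compactly supported measure annihilating it has an entire Fourier transform vanishing on an open set. So the functions $f$ are dense, and in particular some are nonzero. $\square$

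## 6. Proof of Proposition 3

We use a Riesz product, as in the theory of trigonometric null series. Replacing $w(r)$ by $\sup_{s\ge r}w(s)$, assume $w$ is nonincreasing. Fix $0\neq\Phi\in C_c^\infty(\mathbb R)$. For a measure $\nu$ on $[0,1]$ put
$$g_\nu(x,y)=\int\Phi'(y-sx)\,d\nu(s).$$

Let $k\ge0$ be smooth and $1$-periodic, with mean $1$, vanishing on $[0,\frac12]$. For $p\in C_c^\infty(0,1)$ put $D_L(s)=p(s)(k(Ls)-1)$. Integrating by parts in $s$, in either direction, gives
$$\int|g_{D_L}(x,y)|\,dy\le C_p\min\big(\langle x\rangle/L,\ L/|x|\big).$$
Since $rw(r)\to0$, it follows that $\iint|g_{D_L}|\,w(|x|)\,dx\,dy\to0$ as $L\to\infty$. Also $\int D_L\to0$, and for large $L$ the support of $p\,k(L\,\cdot)$ has at most two thirds of the measure of $\operatorname{supp}p$.

Start from a probability density $p_0\in C_c^\infty(0,1)$; it satisfies $\int|g_{p_0}|\,dy\le C/\langle x\rangle$. Put $p_{j+1}=p_j\,k(L_j\,\cdot)$ with $L_j$ increasing fast enough. Then the masses of the $p_j$ stay in $[\frac12,2]$, the integrals $\iint|g_{p_j}|\,w(|x|)\,dx\,dy$ stay bounded, and the supports decrease to a compact null set $Z$.

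Let $\nu\ne0$ be a weak limit point of the $p_j$. It is supported in $Z$. Put
$$f(x)=g_\nu(x_1,x_2)\,\kappa(x_3,\dots,x_n),$$
where $0\ne\kappa\in C_c^\infty$, and $\kappa=1$ if $n=2$. Then $f$ is smooth and nonzero, and $\int|f|\,w(|x|)\,dx<\infty$ by Fatou's lemma.

For almost every $\theta$, we have $\theta_1+s\theta_2\neq0$ for all $s\in Z$. On any hyperplane with such a normal, $(x_2-sx_1,x_3,\dots,x_n)$ are affine coordinates, uniformly in $s\in Z$. So $f$ has compact support on that hyperplane. Its integral there vanishes by Fubini's theorem, because $\int\Phi'=0$. $\square$

## References

[A] D. H. Armitage, A non-constant continuous function on the plane whose integral on every line is zero, *Amer. Math. Monthly* 101 (1994), 892–894.

[AG] D. H. Armitage and M. Goldstein, Nonuniqueness for the Radon transform, *Proc. Amer. Math. Soc.* 117 (1993), 175–178.

[Bom] J. Boman, Microlocal quasianalyticity for distributions and ultradistributions, *Publ. RIMS* 31 (1995), 1079–1095.

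[Bon] A. Bonilla, "Counterexamples" to the harmonic Liouville theorem and harmonic functions with zero nontangential limits, *Colloq. Math.* 83 (2000), 155–160.

[CL] R. Côte and C. Laurent, Concentration close to the cone for linear waves, arXiv:2109.08434.

[ER] R. Estrada and B. Rubin, Null spaces of Radon transforms, arXiv:1504.03766.

[H] L. Hörmander, Remarks on Holmgren's uniqueness theorem, *Ann. Inst. Fourier* 43 (1993), 1223–1251.

[I] A. E. Ingham, A note on Fourier transforms, *J. London Math. Soc.* 9 (1934), 29–32.

[K] P. Koosis, *The Logarithmic Integral I*, Cambridge University Press, 1988.

[Ł] S. Łojasiewicz, Sur la valeur et la limite d'une distribution en un point, *Studia Math.* 16 (1957), 1–36.

[Q] E. T. Quinto, Null spaces and ranges for the classical and spherical Radon transforms, *J. Math. Anal. Appl.* 90 (1982), 408–420.

[R] A. G. Ramm, Three open problems in analysis, arXiv:math/0603631.

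[Z] L. Zalcman, Uniqueness and nonuniqueness for the Radon transform, *Bull. London Math. Soc.* 14 (1982), 241–245.
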